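\documentclass[9pt,technote,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{A power-counting proof of the capacity limit under colored scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlation among scattered fields limits the capacity of large antenna arrays. Nam, Bai, Lee, and Kang showed that linear arrays of length $L$, in an environment with angular spread $|\Omega|$ and correlation width $\Gamma$, have ergodic capacity at most $N\log(1+\mathrm{SNR})+o(N)$, where $N=|\Omega|\min\{L,1/\Gamma\}$. In this paper, their theorem is proved by counting received power. By Bessel's inequality, the gains of any orthonormal family of receive patterns add up to at most $N$. At most $N$ Fourier beams already collect all but $O(\ln N)$ of this amount, so the other patterns carry little information. The proof uses no eigenvalues, determinants, or prolate spheroidal functions, treats $L\le 1/\Gamma$ and $L>1/\Gamma$ at once, and gives an explicit remainder for arrays of finite size.
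\end{abstract}

\section{Introduction} \label{SEC:Intro}

Much of the interest in multiple-input multiple-output (MIMO) systems comes from the fact that, under independent fading, capacity is proportional to the number of antennas \cite{Telatar99}. For physical arrays, the relevant quantity is the aperture. Poon, Brodersen, and Tse \cite{Poon05,Poon06} studied continuous linear arrays of length $L$ and found about $|\Omega|L$ degrees of freedom when uncorrelated scatterers occupy an angular spread $|\Omega|$. Nam, Bai, Lee, and Kang \cite{Nam12} then introduced the colored scattering model, in which the scattering response is correlated over an angular width $\Gamma$. Their main result \cite[Theorem 4]{Nam12} is that, at a given signal-to-noise ratio (SNR) $P/\sigma^2$, the ergodic capacity satisfies
\begin{equation}
C\le|\Omega|\Delta\log\left(1+\frac{P}{\sigma^2}\right)+o(|\Omega|\Delta),\qquad \Delta\triangleq\min\{L,1/\Gamma\}, \label{EQ:Target}
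\end{equation}
as $|\Omega|\Delta\to\infty$. Thus the bound stops growing once the array is longer than $1/\Gamma$.

The proof in \cite{Nam12}, which is the only one known to us, has two stages. The first reduces the problem to the eigenvalues of one sinc kernel. It uses a Karhunen--Lo\`eve expansion, a change of basis between two families of prolate spheroidal wave functions \cite{Slepian61}, the optimality of a diagonal input covariance, and determinant inequalities, and it is carried out separately for $L\le1/\Gamma$ and $L>1/\Gamma$. The second stage applies the eigenvalue asymptotics of Landau and Widom \cite{Landau80}. Lighter tools are available for this second stage. The eigenvalues can be shown to cluster at $0$ and $1$ by comparing their sum with the sum of their squares, as in the work of Landau \cite{Landau67} (see \cite{Zhu17} for a survey), or by approximate diagonalization in an explicit basis, as in the work of Israel \cite{Israel15}. Either substitution still requires the reduction of the channel to an eigenvalue problem.

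In this paper, we dispense with both stages. We bound the total received power from above and the power in a few explicit beams from below, and subtract. The beams are formed on a subarray of length $\Delta$. They therefore fit within both $L$ and $1/\Gamma$, which is why no case distinction arises. The ingredients have precedents. Fourier beams are the basis of Sayeed's virtual channel representation \cite{Sayeed02}. Bessel's inequality takes the place of eigenvalue estimates in the proof of Landau's density theorems by Nitzan and Olevskii \cite{Nitzan12}. Sorting basis functions by their distance from the band edge is done in \cite{Israel15}. Recently, Yan, Yang, and Sun \cite{Yan26} bounded the capacity lost in a prolate truncation of a planar array by the trace that the truncation omits, and our treatment of the leftover power is of the same kind. The contribution here is to combine these ideas into a direct proof of (\ref{EQ:Target}).

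Section \ref{SEC:Model} recalls the model. Section \ref{SEC:Power} computes the power received through a pattern and bounds its total over an orthonormal family. Section \ref{SEC:Cap} constructs the beams and derives (\ref{EQ:Target}) with an explicit remainder. Apart from basic properties of entropy and mutual information, we need only Parseval's identity and the inequalities of Bessel and Cauchy--Schwarz. Section \ref{SEC:Discussion} gives some extensions.

As for notation, $\sinc u=(\sin\pi u)/(\pi u)$, $\mathcal J_a=[-a/2,a/2]$, and $|\mathcal A|$ is the Lebesgue measure of $\mathcal A$. Functions on an interval are extended by zero to $\mathbb R$. We write $\langle f_1,f_2\rangle=\int f_1f_2^*$ and $\|f\|^2=\langle f,f\rangle$. Fourier transforms are written in upper case, as in $F(\beta)=\int f(q)e^{-j2\pi\beta q}dq$. Expectation, mutual information, and differential entropy are $E\{\cdot\}$, $I(\cdot\,;\cdot)$, and $H(\cdot)$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$.

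\section{Scattering channel and array models} \label{SEC:Model}

We use the multi-bounce model for which (\ref{EQ:Target}) is stated in \cite{Nam12}. Each array occupies $\mathcal J_L$. The sets of departure and arrival directions, $\Omega_t$ and $\Omega_r$, are each a union of $M$ disjoint compact intervals, called clusters, and $|\Omega_t|=|\Omega_r|=|\Omega|$. A transmit current $x\in\mathcal L^2(\mathcal J_L)$ with $E\{\|x\|^2\}\le P$ produces the received signal $y=s+z$, where
\begin{equation}
s(q)=\int_{\Omega_r}\int_{\Omega_t}e^{j2\pi\beta q}\,h(\beta,\alpha)X(\alpha)\,d\alpha\,d\beta,\qquad q\in\mathcal J_L. \label{EQ:Signal}
\end{equation}
The scattering response $h$ is a zero-mean proper Gaussian process on $\Omega_r\times\Omega_t$ with
\begin{equation}
E\{h(\beta_1,\alpha_1)h^*(\beta_2,\alpha_2)\}=R(\beta_1-\beta_2)R(\alpha_1-\alpha_2), \label{EQ:ACF}
\end{equation}
where
\begin{equation}
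R(u)=\frac1\Gamma\sinc\frac u\Gamma=\int_{\mathcal J_{1/\Gamma}}e^{j2\pi u\tau}d\tau. \label{EQ:R}
\end{equation}
The noise $z$ is white: its coefficients along orthonormal functions are independent circular-symmetric Gaussian variables of variance $\sigma^2$. The receiver knows $h$, while the transmitter knows only its distribution, so $x$, $h$, and $z$ are independent. The ergodic capacity is
\begin{equation}
C=\sup_{E\{\|x\|^2\}\le P}I(x;y\,|\,h).
\end{equation}
For any orthonormal basis $f_1,f_2,\ldots$ of $\mathcal L^2(\mathcal J_L)$, with $y_m=\langle y,f_m\rangle$, we have\footnote{Every measurement $\langle y,f\rangle$ is a limit in probability of linear combinations of the $y_m$, so all bases give the same observation. The limit is the continuity of mutual information under an increasing sequence of observations \cite{Pinsker64}. In \cite{Nam12}, capacity is evaluated with Gaussian inputs and finitely many input and output coordinates, whose number then tends to infinity. Each such truncation is at most $C$ by data processing.}
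\begin{equation}
I(x;y\,|\,h)=\lim_{n\to\infty}I(x;y_1,\ldots,y_n\,|\,h). \label{EQ:Limit}
\end{equation}
From now on, we put $\rho=P/\sigma^2$ and $N=|\Omega|\Delta$, and we assume $N\ge1$.

\section{Power of the received signal} \label{SEC:Power}

\subsection{Gain of a receive pattern}

For a bounded measurable set of directions $\mathcal A$ and a pattern $f\in\mathcal L^2(\mathcal J_L)$, define
\begin{equation}
\Pi_{\mathcal A}f(\tau)=\int_{\mathcal A}F(\beta)e^{j2\pi\beta\tau}d\beta,\qquad
g_{\mathcal A}(f)=\int_{\mathcal J_{1/\Gamma}}|\Pi_{\mathcal A}f(\tau)|^2d\tau. \label{EQ:Gain}
\end{equation}
Extending the last integral to $\mathbb R$ and using Parseval's identity gives
\begin{equation}
g_{\mathcal A}(f)\le\int_{\mathcal A}|F(\beta)|^2d\beta\le\|f\|^2. \label{EQ:GainUpper}
\end{equation}
We abbreviate $g_{\Omega_r}(f)$ to $g(f)$ and call it the \emph{gain} of $f$. The next lemma explains the name.

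\begin{lemma} \label{LEM:Power}
For every admissible input and every $f\in\mathcal L^2(\mathcal J_L)$, we have $E\{|\langle s,f\rangle|^2\}\le P\,g(f)$.
\end{lemma}

\begin{IEEEproof}
Expanding the square in (\ref{EQ:Gain}) and using (\ref{EQ:R}), we get
\begin{equation*}
g_{\mathcal A}(f)=\int_{\mathcal A}\int_{\mathcal A}R(\beta_1-\beta_2)F(\beta_1)F^*(\beta_2)\,d\beta_1d\beta_2.
\end{equation*}
By (\ref{EQ:Signal}), $\langle s,f\rangle=\int_{\Omega_r}\int_{\Omega_t}F^*(\beta)h(\beta,\alpha)X(\alpha)\,d\alpha\,d\beta$. Since $h$ is independent of $x$ and $R$ is even, (\ref{EQ:ACF}) yields
\begin{equation*}
E\left\{|\langle s,f\rangle|^2\,\middle|\,x\right\}=g_{\Omega_r}(f)\,g_{\Omega_t}(x)\le g(f)\|x\|^2,
\end{equation*}
where the inequality is (\ref{EQ:GainUpper}). It remains to average over $x$.
\end{IEEEproof}

\subsection{Total gain}

\begin{lemma} \label{LEM:Total}
Every orthonormal family $\{f_m\}$ in $\mathcal L^2(\mathcal J_L)$ satisfies $\sum_m g(f_m)\le N$.
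\end{lemma}

\begin{IEEEproof}
Bessel's inequality for the function $q\mapsto e^{j2\pi\beta q}$ on $\mathcal J_L$ gives $\sum_m|F_m(\beta)|^2\le L$. Integrating over $\beta\in\Omega_r$ and using (\ref{EQ:GainUpper}), we obtain $\sum_m g(f_m)\le|\Omega|L$.

The transforms $F_m$ are orthonormal on $\mathbb R$. Hence Bessel's inequality for the function $\beta\mapsto e^{-j2\pi\beta\tau}$ on $\Omega_r$ gives $\sum_m|\Pi_{\Omega_r}f_m(\tau)|^2\le|\Omega|$. Integrating over $\tau\in\mathcal J_{1/\Gamma}$, we obtain $\sum_m g(f_m)\le|\Omega|/\Gamma$. The smaller of the two bounds is $N$.
\end{IEEEproof}

\section{Capacity bound for the colored scattering channel} \label{SEC:Cap}

We first show that beams aimed into the clusters use up nearly all of the gain allowed by Lemma \ref{LEM:Total}. The capacity bound then follows by completing these beams to a basis.

\subsection{Beams on a subarray}

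\begin{lemma} \label{LEM:Beams}
There is an orthonormal family of at most $N$ patterns in $\mathcal L^2(\mathcal J_L)$ whose gains add up to at least $N-M(4+\ln N)$.
\end{lemma}

\begin{IEEEproof}
For integers $k$, let $\phi_k(q)=\Delta^{-1/2}e^{j2\pi kq/\Delta}$ on $\mathcal J_\Delta$. These beams are orthonormal, they belong to $\mathcal L^2(\mathcal J_L)$ because $\Delta\le L$, and $\Phi_k(\beta)=\sqrt\Delta\,\sinc(\Delta\beta-k)$. Let $\epsilon_k=\int_{\mathbb R\setminus\Omega_r}|\Phi_k(\beta)|^2d\beta$ be the part of the beam that misses the clusters. Then
\begin{equation}
g(\phi_k)\overset{(a)}{\ge}|\langle\Pi_{\Omega_r}\phi_k,\phi_k\rangle|^2\overset{(b)}{=}(1-\epsilon_k)^2\ge1-2\epsilon_k, \label{EQ:GainLower}
\end{equation}
where (a) is the Cauchy--Schwarz inequality on $\mathcal J_{1/\Gamma}$, which contains the support of $\phi_k$ because $\Delta\le1/\Gamma$, and (b) is Parseval's identity.

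Write a cluster of $\Omega_r$ as $[a/\Delta,b/\Delta]$, and select the integers $k$ with $a+1\le k\le b-1$. Their number $\nu$ satisfies $b-a-3\le\nu\le b-a\le N$. For each of them, the substitution $u=\Delta\beta$ gives
\begin{equation*}
\epsilon_k\le\int_{\mathbb R\setminus[a,b]}\frac{du}{\pi^2(u-k)^2}=\frac1{\pi^2}\left(\frac1{k-a}+\frac1{b-k}\right).
\end{equation*}
The $l$-th selected integer from either end of $[a,b]$ is at distance at least $l$ from that end. By (\ref{EQ:GainLower}), the gains of the selected beams therefore add up to at least
\begin{equation*}
\nu-\frac4{\pi^2}\sum_{l=1}^{\nu}\frac1l\ \ge\ (b-a-3)-(1+\ln N).
\end{equation*}
Different clusters select different integers, and the $M$ lengths $b-a$ add up to $N$. Summing over the clusters proves the lemma.
\end{IEEEproof}

\subsection{Capacity upper bound} \label{SEC:Upper}

Let $f_1,\ldots,f_K$, with $K\le N$, be the family of Lemma \ref{LEM:Beams}, and complete it in any way to an orthonormal basis of $\mathcal L^2(\mathcal J_L)$. Subtracting the bound of Lemma \ref{LEM:Beams} from that of Lemma \ref{LEM:Total} gives
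\begin{equation}
\sum_{m>K}g(f_m)\le M(4+\ln N). \label{EQ:Left}
\end{equation}
Put $z_m=\langle z,f_m\rangle$. For every admissible input and every $n$,
\begin{align}
I(x;y_1,\ldots,y_n\,|\,h)&=H(y_1,\ldots,y_n\,|\,h)-H(z_1,\ldots,z_n)\nonumber\\
&\overset{(a)}{\le}\sum_{m=1}^n\left[H(y_m)-\log(\pi e\sigma^2)\right]\nonumber\\
&\overset{(b)}{\le}\sum_{m=1}^n\log\left(1+\rho\,g(f_m)\right)\nonumber\\
&\overset{(c)}{\le}K\log(1+\rho)+\rho\,(\log e)\sum_{m>K}g(f_m). \label{EQ:Chain}
\end{align}
Here (a) holds because conditioning does not increase entropy and entropy is subadditive. Step (b) holds because $E\{|y_m|^2\}\le\sigma^2+Pg(f_m)$ by Lemma \ref{LEM:Power}, and a complex variable with second moment at most $v$ has entropy at most $\log(\pi ev)$ \cite[Ch.~8]{Cover06}. Step (c) uses $g(f_m)\le1$, from (\ref{EQ:GainUpper}), for $m\le K$, and $\log(1+u)\le u\log e$ for $m>K$.

We insert (\ref{EQ:Left}) and $K\le N$ into (\ref{EQ:Chain}), let $n\to\infty$ as in (\ref{EQ:Limit}), and take the supremum over inputs. This proves the following theorem.

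\begin{theorem} \label{THM:Main}
Consider linear arrays of length $L$ under colored scattering with correlation width $\Gamma$ and $M$ clusters of total angular spread $|\Omega|$. Let $\Delta=\min\{L,1/\Gamma\}$. Whenever $|\Omega|\Delta\ge1$,
\begin{equation}
C\le|\Omega|\Delta\log\left(1+\frac P{\sigma^2}\right)+\frac P{\sigma^2}\,M\big(4+\ln(|\Omega|\Delta)\big)\log e. \label{EQ:Main}
\end{equation}
In particular, for a given SNR and number of clusters, (\ref{EQ:Target}) holds as $|\Omega|\Delta\to\infty$.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 4]{Nam12}. The bound (\ref{EQ:Main}) also makes it uniform in the positions and widths of the clusters and in the product $L\Gamma$. An intermediate asymptotic estimate in \cite[Sec.~IV-B]{Nam12} has a second term of the same order $M\ln N$, with a coefficient that grows like $\ln^2\rho$ at high SNR, whereas ours is linear in $\rho$. That finer coefficient is not part of the theorem, and we do not derive it.
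\end{remark}

\section{Discussion} \label{SEC:Discussion}

\subsection{Unequal arrays and non-Gaussian scattering}

The transmit side entered the proof only through $g_{\Omega_t}(x)\le\|x\|^2$, which holds for any array length, angular spread, and correlation width. Theorem \ref{THM:Main} therefore remains valid when the two sides have different parameters, with $L$, $\Gamma$, $|\Omega|$, and $M$ taken at the receiver. Moreover, only the second moments (\ref{EQ:ACF}) of $h$ were used, so $h$ need not be Gaussian.

\subsection{Single-bounce diffuse scattering}

In the single-bounce model, the clusters are paired. The response $h$ satisfies (\ref{EQ:ACF}) on $\bigcup_i\Omega_{r,i}\times\Omega_{t,i}$ and vanishes elsewhere. Assume that $N_i\triangleq|\Omega_{r,i}|\Delta\ge1$ for each $i$, and put $\rho_i=\sigma^{-2}E\{\int_{\Omega_{t,i}}|X(\alpha)|^2d\alpha\}$, so that $\sum_i\rho_i\le\rho$. By (\ref{EQ:ACF}) and (\ref{EQ:R}),
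\begin{equation*}
E\{|\langle s,f\rangle|^2\}=E\Bigg\{\int_{\mathcal J_{1/\Gamma}}\int_{\mathcal J_{1/\Gamma}}\bigg|\sum_{i=1}^M\big(\Pi_{\Omega_{r,i}}f(\tau)\big)^*\,\Pi_{\Omega_{t,i}}x(\tau')\bigg|^2d\tau'd\tau\Bigg\}\le\sigma^2\sum_{i=1}^M\rho_i\,g_{\Omega_{r,i}}(f).
\end{equation*}
The inequality follows by extending the $\tau'$ integral to $\mathbb R$, where the functions $\Pi_{\Omega_{t,i}}x$ are orthogonal. We use this bound in step (b) of (\ref{EQ:Chain}), together with $\log(1+\sum_iu_i)\le\sum_i\log(1+u_i)$ for $u_i\ge0$, and obtain one sum for each cluster. The basis of Section \ref{SEC:Upper} contains the selected beams of every cluster. Hence Lemmas \ref{LEM:Total} and \ref{LEM:Beams} and step (c) apply to each sum with $\Omega_{r,i}$ in place of $\Omega_r$, and
\begin{equation}
C\le\max_{\rho_i\ge0,\ \sum_i\rho_i\le\rho}\ \sum_{i=1}^MN_i\log(1+\rho_i)+\rho\,(4+\ln N)\log e.
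\end{equation}
Under the equal allocation $\rho_i=\rho/M$, the sum is $N\log(1+\rho/M)$. This is the leading term found in \cite[Sec.~VI-A]{Nam12} from the asymptotic orthogonality of prolate functions.

\subsection{Conclusion}

The capacity limit of Nam, Bai, Lee, and Kang follows from an accounting of power. An array of any length collects a total gain of at most $|\Omega|\Delta$, and at most $|\Omega|\Delta$ beams on a subarray of length $\Delta$ collect all but a logarithmic part of it. Each of these beams contributes at most $\log(1+P/\sigma^2)$ bits, and all other measurements together contribute $O(\ln(|\Omega|\Delta))$ bits at a given SNR.

\end{document}
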